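\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem*{equi}{Equidistribution Theorem}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\title{A short proof of the existence of\\ mutual asymptotic Fekete sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
A mutual asymptotic Fekete sequence is a sequence of point configurations which nearly maximizes the Vandermonde determinants of several Hermitian ample line bundles at once. For toric data satisfying a regularity assumption, Hultgren proved that such a sequence exists exactly when the line bundles have the same equilibrium measure. We give a short proof, in which the Fekete configurations of the different bundles are merged one point at a time. Apart from the equidistribution of Fekete points for a single line bundle, the only analytic tool is the sub-mean value inequality. Neither the torus action nor the regularity assumption is used, so the proof also establishes Hultgren's conjecture for arbitrary continuous metrics on arbitrary ample line bundles.
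\end{abstract}

\section{Introduction}
\subsection{Fekete Configurations}
Throughout, $X$ is a connected compact K\"ahler manifold of dimension $n$. By a \emph{pair} we mean $(L,\phi)=(\lambda L',\lambda\phi')$, where $\lambda>0$ is real, $L'$ is an ample line bundle on $X$ and $\phi'$ is the weight of a continuous Hermitian metric on $L'$. One such representation is fixed for each pair, and weights and sections are identified with their local representatives.

For a large integer $k$, we write $H^0(X,kL)$ for $H^0(X,\lfloor k\lambda\rfloor L')$. An element $s$ of this space has pointwise norm $|s|_{k\phi}=|s|e^{-\lfloor k\lambda\rfloor\phi'}$. The dimension of the space is $N=k^nL^n/n!+o(k^n)$, and a basis $s_1,\ldots,s_N$ gives the Vandermonde determinant
$$ |D(x_1,\ldots,x_N)|_\phi=|\det(s_l(x_i))_{l,i}|\,e^{-\lfloor k\lambda\rfloor\sum_{i}\phi'(x_i)}. $$
This is a continuous symmetric function on $X^N$, not identically zero. Its maximizers are the \emph{Fekete configurations}. A sequence $P_k\in X^N$ is \emph{asymptotically Fekete} for $(L,\phi)$ if
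\begin{equation}\label{eq:AF}
\lim_{k\to\infty}\frac1{kN}\log\frac{|D(P_k)|_\phi}{\max_{X^N}|D|_\phi}=0 .
\end{equation}
This is the definition in \cite{H1}, written in a form that does not depend on the bases. (For the bases used there, $\frac1{kN}\log\max|D|_\phi$ has a finite limit by \cite{BB}.)

The \emph{equilibrium measure} $\mu_{(L,\phi)}$ is the Monge-Amp\`ere measure of the largest plurisubharmonic weight below $\phi$, normalized to have mass one. It does not change when the pair is multiplied by a positive number. If $P=(x_1,x_2,\ldots)$ has at least $N$ entries, put $\delta^N(P)=\frac1N\sum_{i=1}^N\delta_{x_i}$. Like \cite{H1}, we take as our starting point the theorem of Berman, Boucksom and Witt Nystr\"om on a single line bundle.

\begin{equi}[\cite{BBWN}, Theorems A and C and the discussion after the latter]
If $\{P_k\}$ is asymptotically Fekete for $(L,\phi)$, then $\delta^N(P_k)\to\mu_{(L,\phi)}$ weakly.
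\end{equi}

The statement in \cite{BBWN} has $\lambda=1$, and the general case follows from it. Indeed, a counterexample would have a subsequence along which $\lfloor k\lambda\rfloor$ is strictly increasing and $\delta^N(P_k)$ avoids a neighbourhood of $\mu_{(L,\phi)}$. Inserting Fekete configurations at the missing levels would give a counterexample for $(L',\phi')$.

\subsection{Mutual Asymptotic Fekete Sequences}
Now take $m$ pairs $(L_1,\phi_1),\ldots,(L_m,\phi_m)$, with dimensions $N_j$ and Vandermonde determinants $|D_j|_{\phi_j}$. Suppose first that
\begin{equation}\label{eq:Vol}
L_1^n=\ldots=L_m^n .
\end{equation}
From here on $N=\max_jN_j$, so that $N_j/N\to1$ for every $j$. We view $|D_j|_{\phi_j}$ as a function on $X^N$ which ignores the last $N-N_j$ entries. Following \cite{H1}, we call $P_k\in X^N$ a \emph{mutual asymptotic Fekete sequence} if \eqref{eq:AF} holds for each of $|D_1|_{\phi_1},\ldots,|D_m|_{\phi_m}$. For pairs of arbitrary volumes, all these notions refer to the normalized pairs $(L_j/c_j,\phi_j/c_j)$, where $c_j=(L_j^n)^{1/n}$.

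\begin{theorem}\label{thm:Main}
The pairs $(L_1,\phi_1),\ldots,(L_m,\phi_m)$ have a mutual asymptotic Fekete sequence if and only if
\begin{equation}\label{eq:Same}
\mu_{(L_1,\phi_1)}=\ldots=\mu_{(L_m,\phi_m)}.
\end{equation}
In that case, for any fixed $a_1,\ldots,a_m>0$, every sequence of maximizers of $\prod_{j}|D_j|_{\phi_j}^{a_j}$ is such a sequence.
\end{theorem}

Hultgren proved this equivalence for toric data, under the assumption that the $\phi_j$ are smooth or, more generally, that the equilibrium measure of $\sum_j\phi_j$ has bounded density \cite[Theorem~1]{H1}. He also observed that \eqref{eq:Same} is always necessary, and conjectured that it is always sufficient \cite[Conjecture~1]{H1}. His proof of sufficiency uses the solution of a coupled system of Monge-Amp\`ere equations from \cite{H2}, the asymptotics of an $\mathcal L$-functional, an expansion of the determinants in monomials, and stability estimates for optimal transport. None of these is needed below. We know of no other proof, and the general conjecture appears as a hypothesis in recent work of Aoi and Nakamura \cite{AN}.

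\subsection{Products of Vandermonde Determinants}
The idea of finding mutual sequences by maximizing a product of determinants comes from \cite{H1}, where Levenberg is credited with pointing out this application. What has to be shown is that the maximum of the product is almost the product of the maxima. We obtain this from the following statement, which involves neither Fekete configurations nor equilibrium measures. Put
$$ u_j=\frac1k\log|D_j|_{\phi_j}:X^N\to[-\infty,\infty). $$

\begin{proposition}\label{prop:Merge}
Assume \eqref{eq:Vol}. For each $j$, let $Q_k^j\in X^{N_j}$ be a sequence with $u_j(Q_k^j)>-\infty$. Suppose that the $m$ sequences $\delta^{N_j}(Q^j_k)$ converge weakly to the same measure $\mu$. Then, as $k\to\infty$,
$$ \max_{X^N}\sum_{j=1}^mu_j\ \geq\ \sum_{j=1}^mu_j(Q_k^j)-o(N). $$
\end{proposition}

\subsection{Organisation of the paper}
Configurations with a common limit can be numbered so that, for all but $o(N)$ indices $i$, their $i$'th points lie close together. We go through the indices in order and replace the $m$ points with index $i$ by the best possible single point. Section~\ref{sec:One} bounds the effect of one such replacement: $\sum_ju_j$ drops by at most $\epsilon$ if the points are close, and by at most a constant in any case. In Section~\ref{sec:Merge} we add up these losses to prove Proposition~\ref{prop:Merge}, and deduce Theorem~\ref{thm:Main}.

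\begin{remark}
The ingredients are classical. Part (i) of Lemma~\ref{lem:One} below is an inequality of Gelfond--Mahler type (see \cite{PR}). It comes from the standard lower bound on the mean of a normalized quasi-plurisubharmonic function (see \cite{GZ}), whose proof we include. The comparison of two balls in \eqref{eq:Mean} is the one in the usual proof of Hartogs' lemma. Vandermonde determinants are estimated one variable at a time in \cite{BB}, to compare their $L^2$ and $L^\infty$ norms, and choosing points by successive maximization goes back to Leja.
\end{remark}

\begin{remark}
Theorem~\ref{thm:Main} supplies the hypothesis under which Aoi and Nakamura obtain a large deviation principle for twisted coupled K\"ahler--Einstein metrics \cite{AN}. It also verifies, with no toric assumption, the second of the two equivalent conditions in \cite[Theorem~2]{H1}.
\end{remark}

\section{Merging Points}\label{sec:One}
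Let $(L,\phi)$ be a pair. Call a function $v:X\to[-\infty,\infty)$ \emph{$\phi$-admissible} if $v\not\equiv-\infty$ and, for some $t\in[0,1]$, the function $v+t\phi$ is plurisubharmonic in every local trivialization. Admissible functions are upper semi-continuous, and they remain admissible when a constant is added. We need two examples:
\begin{itemize}
\item $v=\frac1k\log|s|_{k\phi}$ with $0\neq s\in H^0(X,kL)$, for which $t=\lfloor k\lambda\rfloor/(k\lambda)$;
\item real constants, for which $t=0$.
\end{itemize}

\begin{lemma}\label{lem:One}
Fix pairs $(L_1,\phi_1),\ldots,(L_m,\phi_m)$.
\begin{itemize}
\item[(i)] There is a constant $C>0$ such that
$$ \sum_{j=1}^mv_j(x_j)\leq\max_X\sum_{j=1}^mv_j+C $$
for all $\phi_j$-admissible functions $v_j$ and all $x_1,\ldots,x_m\in X$.
\item[(ii)] Given $\epsilon>0$, every $p\in X$ has a neighbourhood $U$ such that
$$ \sum_{j=1}^mv_j(x_j)\leq\max_X\sum_{j=1}^mv_j+\epsilon $$
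for all $\phi_j$-admissible functions $v_j$ and all $x_1,\ldots,x_m\in U$.
\end{itemize}
\end{lemma}

\begin{proof}
Adding constants, we may assume $\max_Xv_j=0$ for each $j$. Write $M=\max_X\sum_jv_j$.

Given $p\in X$ and $\eta>0$, trivialize the line bundles near $p$ and choose holomorphic coordinates $z$ centered at $p$. Rescale $z$ so that the chart contains $\{|z|\leq3\}$ and each $\phi_j$ oscillates by at most $\eta$ on this set. Let $B=\{|z|<1\}$, and let $\sigma_B$ be Lebesgue measure on $B$, normalized to have mass one. If $|z(x)|<\rho\leq1$, then the ball with center $x$ and radius $1+\rho$ contains $B$ and lies in $\{|z|\leq 3\}$. By the sub-mean value inequality for $v_j+t\phi_j$, the value $v_j(x)$ is at most $\eta$ plus the average of $v_j$ over this ball. Since $v_j\leq0$, we may discard the part of the ball outside $B$, which gives
\begin{equation}\label{eq:Mean}
v_j(x)\leq\eta+(1+\rho)^{-2n}\int_Bv_j\,d\sigma_B\qquad\text{when }|z(x)|<\rho .
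\end{equation}

(i) Cover $X$ by finitely many such balls $B$, with $\eta=1$. If two of them, $B$ and $B'$, intersect, then $\sigma_B(B\cap B')>0$ and
$$ 4^n\Big(\sup_Bv_j-1\Big)\ \leq\ \int_Bv_j\,d\sigma_B\ \leq\ \sigma_B(B\cap B')\,\sup_{B'}v_j . $$
The first inequality is \eqref{eq:Mean} with $\rho=1$, and the second holds since $v_j\leq0$. So a lower bound for $\sup_Bv_j$ yields lower bounds for $\int_Bv_j\,d\sigma_B$ and for $\sup_{B'}v_j$. On one ball of the cover the supremum of $v_j$ is $0$. As $X$ is connected, every other ball is joined to this one by a chain of distinct, successively intersecting balls. Hence there is a constant $C>0$, depending only on the cover and on $m$, such that $\int_Bv_j\,d\sigma_B\geq-C/m$ for every $j$ and every $B$ in the cover. Summing over $j$ for one fixed $B$ gives $M\geq-C$. This proves (i), because $\sum_jv_j(x_j)\leq0$.

(ii) Take $\eta=\epsilon/(2m)$, and choose $\rho\in(0,1]$ so small that $\theta=(1+\rho)^{-2n}$ satisfies $(1-\theta)C\leq\epsilon/2$. Let $U=\{|z|<\rho\}$. Summing \eqref{eq:Mean} over $j$ and using $M\geq-C$, we obtain
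$$ \sum_{j=1}^mv_j(x_j)\leq\frac\epsilon2+\theta M\leq\frac\epsilon2+M+(1-\theta)C\leq M+\epsilon $$
for all $x_1,\ldots,x_m\in U$.
\end{proof}

\section{Merging Configurations}\label{sec:Merge}

\begin{proof}[Proof of Proposition~\ref{prop:Merge}]
Fix $\epsilon>0$. We first number the points and then merge them.

\emph{Numbering.} Shrink each neighbourhood in Lemma~\ref{lem:One}(ii) to a coordinate ball whose boundary is $\mu$-null. This is possible because only countably many concentric spheres can carry mass. Take a finite subcover $U_1,\ldots,U_r$ and set $A_l=U_l\setminus(U_1\cup\ldots\cup U_{l-1})$. The sets $A_l$ partition $X$, are independent of $k$, and have $\mu$-null boundaries. By weak convergence and $N_j/N\to1$, each $Q_k^j$ has $N\mu(A_l)+o(N)$ entries in $A_l$. Let $q_l$ be the least of these $m$ numbers. Then
$$ N':=q_1+\ldots+q_r=N-o(N). $$
Reorder each $Q_k^j$ so that it begins with $q_1$ entries from $A_1$, continues with $q_2$ entries from $A_2$, and so on, with the remaining entries last. Then append $N-N_j$ arbitrary points, and call the result $(x_1^j,\ldots,x_N^j)$. Neither operation changes the value of $u_j$. For each $i\leq N'$, the points $x_i^1,\ldots,x_i^m$ now lie in a common $U_l$.

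\emph{Merging.} We choose $y_1,\ldots,y_N\in X$ recursively, keeping track of
$$ S_i=\sum_{j=1}^mu_j(y_1,\ldots,y_i,x_{i+1}^j,\ldots,x_N^j). $$
By assumption, $S_0=\sum_ju_j(Q_k^j)$ is finite. Suppose that $y_1,\ldots,y_{i-1}$ have been chosen and that $S_{i-1}$ is finite. Put
$$ v_j(x)=u_j(y_1,\ldots,y_{i-1},x,x_{i+1}^j,\ldots,x_N^j). $$
Then $\sum_jv_j(x_i^j)=S_{i-1}$, so no $v_j$ is identically $-\infty$. If $i\leq N_j$, expanding the determinant along its $i$'th column shows that $v_j=\frac1k\log|s|_{k\phi_j}$ for some $s\in H^0(X,kL_j)$. If $i>N_j$, then $v_j$ is constant. In both cases $v_j$ is $\phi_j$-admissible. Let $y_i$ be a maximizer of $\sum_jv_j$, so that $S_i=\max_X\sum_jv_j$. Lemma~\ref{lem:One} gives
$$ S_i\geq\begin{cases}S_{i-1}-\epsilon&\text{if }i\leq N',\\ S_{i-1}-C&\text{if }i>N'.\end{cases} $$
In particular $S_i$ is finite, and the recursion continues. After $N$ steps,
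$$ \sum_{j=1}^mu_j(y_1,\ldots,y_N)=S_N\geq S_0-\epsilon N-C(N-N'). $$
The right hand side is at least $S_0-2\epsilon N$ for large $k$. Since $\epsilon$ was arbitrary, the proposition follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Normalizing the volumes leaves the equilibrium measures unchanged, so we may assume \eqref{eq:Vol}.

Necessity is proved as in \cite{H1}. If $\{P_k\}$ is a mutual asymptotic Fekete sequence, the Equidistribution Theorem gives $\delta^{N_j}(P_k)\to\mu_{(L_j,\phi_j)}$ for each $j$. As $N_j/N\to1$, each of these measures is also the limit of $\delta^N(P_k)$. Hence they coincide.

Conversely, assume \eqref{eq:Same}. Scale the bases so that $\max u_j=0$ for all $j$ and $k$. A sequence $\{P_k\}$ is then a mutual asymptotic Fekete sequence precisely when $u_j(P_k)=o(N)$ for every $j$. Let $Q_k^j$ be Fekete configurations for $(L_j,\phi_j)$, so that $u_j(Q_k^j)=0$. By the Equidistribution Theorem and \eqref{eq:Same}, Proposition~\ref{prop:Merge} applies to them. It provides $P_k\in X^N$ with
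$$ \sum_{j=1}^mu_j(P_k)\geq-o(N). $$
All terms of this sum are non-positive, so each of them is $o(N)$. Thus $\{P_k\}$ is a mutual asymptotic Fekete sequence.

Finally, if $P_k'$ maximizes $\prod_j|D_j|_{\phi_j}^{a_j}$, then $\sum_ja_ju_j(P_k')\geq\sum_ja_ju_j(P_k)\geq-o(N)$. Again all terms are non-positive, so $u_j(P'_k)=o(N)$ for every $j$.
\end{proof}

\end{document}
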